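\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}[1]{\mathsf{tr}(#1)}
\newcommand{\pgr}[1]{\mathsf{pg}(#1)}
\newcommand{\str}[1]{\mathsf{st}(#1)}
\newcommand{\fr}[1]{\mathsf{f}(#1)}
\newcommand{\flip}{\mathsf{flip}}

\title{Counting Plane Graphs: Flippable Edges and Random Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann, Schulz, Sharir, Sheffer, T\'oth, and Welzl proved that a set of $N$ points in the plane has at most $(4\sqrt3)^N<6.9283^N$ times as many crossing-free straight-edge graphs as triangulations, with better bounds when the convex hull is large. We give a short, self-contained proof of a stronger form of this theorem. The idea is to complete each graph to a triangulation greedily, in a random order. This requires only ordinary flippable edges, and removes pseudo-simultaneous flips, convex decompositions, and Catalan numbers from the argument.

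We also include a short proof of their tight bound on pseudo-simultaneously flippable edges, recover their bounds for graphs with a prescribed number of edges, and lower their ratios for spanning trees and forests to $O(4.5772^N)$ and $O(5.33^N)$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $N\ge3$ labeled points in the plane, no three on a line. A \emph{crossing-free straight-edge graph} on $S$, or \emph{plane graph} for short, is a set of segments between points of $S$, no two of which cross. The maximal plane graphs are the \emph{triangulations} of $S$. We write $\pgr{S}$ for the number of plane graphs and $\tri{S}$ for the number of triangulations.

Ajtai et al.~\cite{ACNS82} showed that both numbers are at most exponential in $N$. Sharir and Sheffer proved that $\tri{S}<30^N$ \cite{SS11} and that $\pgr{S}=O(187.53^N)$ \cite{SS13}, and there are sets with $\Omega(42.11^N)$ plane graphs \cite{HPS19}. Our subject is the ratio $\pgr{S}/\tri{S}$. Razen, Snoeyink, and Welzl \cite{RSW08} reduced the trivial bound $8^N$ on this ratio to $O(7.98^N)$, and Hoffmann et al.~\cite{HSSTW} reduced it to $(4\sqrt3)^N$.

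Throughout, $S$ has $h$ hull vertices and $n=N-h$ interior vertices. By Euler's formula, a triangulation of $S$ has $2n+h-2$ triangles and $M:=3N-h-3$ edges, of which $3n+h-3$ are interior.

\paragraph{Edge flips.}
An interior edge $e$ of a triangulation $T$ is \emph{flippable} if the union of the two triangles on $e$ is convex. We then denote the other diagonal of this quadrilateral by $e'$. Note that $e$ is the only edge of $T$ that $e'$ crosses. Let $F(T)$ be the set of flippable edges of $T$, and put $\flip(T)=|F(T)|$. The first term in the following bound is due to Hurtado, Noy, and Urrutia \cite{HNU99}; for the second, see \cite{HSSTW}.

\begin{lemma}\label{le:flip}
Every triangulation $T$ of $S$ satisfies $\flip(T)\ge\max\{N/2-2,\,h-3\}$.
\end{lemma}

\paragraph{Pseudo-simultaneously flippable edges.}
One flip can make another impossible, so a graph $G\subseteq T$ that omits $j$ flippable edges of $T$ may lie in fewer than $2^j$ triangulations. Hoffmann et al.\ overcame this with a stronger notion. A \emph{convex decomposition} of $S$ is a plane graph that contains the hull edges, has no isolated vertices, and has only convex bounded faces. A set $F\subseteq T$ is \emph{pseudo-simultaneously flippable} (\emph{ps-flippable}) if $T\setminus F$ is a convex decomposition.

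\begin{lemma}[ps-flippability lemma \cite{HSSTW}]\label{le:ps}
Every triangulation of $S$ has a ps-flippable set of size at least $\max\{N/2-2,\,h-3\}$, and this is tight in the worst case.
\end{lemma}

The proof in \cite{HSSTW} applies Euler's formula to an auxiliary plane graph. Sharir, Sheffer, and Welzl \cite{SSW13} found a much simpler argument that gives $N/2-3$, but only for triangulations that contain a perfect matching. Wagner and Welzl \cite{WW22} obtain the full bound, as their Coarsening Lemma, by orienting edges. To pass from Lemma~\ref{le:ps} to the ratio $\pgr{S}/\tri{S}$, one retriangulates the convex faces and bounds a product of Catalan numbers. This gives a lower bound on the \emph{support} of a graph, the number of triangulations that contain it.

\paragraph{Our results.}
We show that the interference between flips can be ignored, so that neither Lemma~\ref{le:ps} nor a bound on supports is needed.

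\begin{theorem}\label{th:main}
For every set $S$ of $N$ points, $h$ of them on the convex hull,
\[
\pgr{S}\;\le\;2^{3N-h-3}\sum_{T}\left(\frac34\right)^{\flip(T)}
\;\le\;\min\left\{\frac29\cdot\frac{(4\sqrt3)^N}{2^h},\ \ \frac8{27}\cdot8^N\left(\frac38\right)^{h}\right\}\cdot\tri{S},
\]
where the sum is over all triangulations of $S$.
\end{theorem}

This contains both cases of \cite[Theorem 3.1]{HSSTW}. The first inequality is stronger than what ps-flippable sets give, since it takes every flippable edge into account. The entire proof consists of Lemma~\ref{le:flip} (Section~\ref{se:flip}) and a one-paragraph probabilistic argument (Section~\ref{ss:pg}), and it quotes nothing but Euler's formula. The other counting bounds of \cite{HSSTW} follow from the same argument; see Table~\ref{ta:bounds} and Section~\ref{ss:edges}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
\hline\hline
Graph type & Ratio in \cite{HSSTW} & Ratio proved here\\
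\hline
Plane graphs & $6.9283^N$ & $6.9283^N$\\
Spanning trees & $O(4.7022^N)$ & $O(4.5772^N)$\\
Forests & $O(5.3514^N)$ & $O(5.33^N)$\\
\hline
\end{tabular}
\caption{\small\sf Upper bounds on the number of crossing-free graphs of each type, divided by $\tri{S}$.}
\label{ta:bounds}
\end{table}

Assigning a canonical triangulation to each plane graph is a known device. Katoh and Tanigawa \cite{KT09} use a lexicographic completion for enumeration, and Razen and Welzl \cite{RW11} use the constrained Delaunay triangulation for counting; see also \cite{RSW08}. The step that we have not seen before is to make the order random, which turns the flippable edges into independent coin tosses. The method of Section~\ref{se:flip}, on the other hand, is not new. It is the orientation argument of \cite{HNU99,WW22}, which we shorten by counting pairs of edges instead of sorting the vertices into types.

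\paragraph{Notation.}
Graphs are identified with their edge sets. In all sums, $G$ ranges over plane graphs on $S$ and $T$ over triangulations of $S$.

\paragraph{Separable edges.}
Consider a triangulation, or more generally a convex decomposition. As in \cite{HSSTW}, an interior edge $e$ is \emph{separable} at its endpoint $p$ if the two face angles at $p$ next to $e$ add up to more than $\pi$. Such a $p$ is necessarily an interior vertex. We use two facts, which go back to \cite{HNU99}.
\begin{enumerate}[(i)]
\item If $e$ is separable at neither endpoint, then the union of the two faces on $e$ is convex.
\item Any two edges separable at $p$ are consecutive around $p$, since otherwise four distinct angles at $p$ would add up to more than $2\pi$. In particular, there are at most three such edges.
\end{enumerate}

\section{The number of flippable edges}\label{se:flip}

\begin{proof}[Proof of Lemma~\ref{le:flip}]
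Using (i), direct each non-flippable interior edge towards one endpoint at which it is separable. Let $d_p$ be the indegree of the interior vertex $p$, and let $m=\sum_p d_p$ be the number of directed edges. Call two edges with the same head a \emph{pair}. By (ii), we have $d_p\le3$, and each pair consists of two sides of a triangle. No triangle contains two pairs, since their common edge would have two heads. So there are at most $2n+h-2$ pairs. As $2d\le3+\binom d2$ for $d=0,1,2,3$, we get
\begin{equation}\label{eq:m}
m\le3n\qquad\text{and}\qquad 2m\le3n+\sum_p\binom{d_p}{2}\le5n+h-2.
\end{equation}
Hence $\flip(T)=3n+h-3-m$ is at least $h-3$ and at least $(n+h)/2-2$.
\end{proof}

\paragraph{Convex decompositions.}
The same count gives the ps-flippability lemma. We include it for its own sake; it is not used later.

\begin{proof}[Proof of Lemma~\ref{le:ps}]
Let $F\subseteq T$ be an inclusion-maximal ps-flippable set. By (i) and maximality, each of the $m=3n+h-3-|F|$ interior edges of $T\setminus F$ is separable in $T\setminus F$ at some endpoint. Direct it towards one such endpoint. Each pair now consists of two consecutive sides of a face, and the pairs within a face are disjoint. A face with $k$ sides therefore contains at most $\lfloor k/2\rfloor\le k-2$ pairs, and $k-2$ is the number of triangles of $T$ inside it. So again there are at most $2n+h-2$ pairs, and \eqref{eq:m} gives the bound on $|F|$.

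For tightness we use the example of \cite{HNU99}. Triangulate a convex $h$-gon, and place a vertex of degree $3$ in each of $n\le h-2$ of its triangles. Only the $h-3$ diagonals of the $h$-gon can be flippable, and every edge of a ps-flippable set is flippable. When $n=h-2$, we have $h-3=N/2-2$.
\end{proof}

\section{Applications of flippable edges to graph counting}

\subsection{The ratio between plane graphs and triangulations}\label{ss:pg}

\begin{lemma}[completion lemma]\label{le:comp}
Every plane graph $G$ on $S$ satisfies
\[
\sum_{T\supseteq G}2^{-|F(T)\setminus G|}\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
Starting from $G$, scan the $\binom N2$ segments spanned by $S$ in a uniformly random order, and add each one that crosses no edge already present. The result is a triangulation that contains $G$. If the result is $T$, then every $e\in F(T)\setminus G$ was scanned before $e'$; otherwise $e'$, which crosses no other edge of $T$, would have been added. The sets $\{e,e'\}$ for $e\in F(T)$ are pairwise disjoint, because $e'$ is not in $T$ and determines $e$. Their relative orders are thus independent fair coin tosses, so the result is $T$ with probability at most $2^{-|F(T)\setminus G|}$. These probabilities sum to $1$.
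\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Summing Lemma~\ref{le:comp} over all $G$ gives
\[
\pgr{S}\le\sum_T\sum_{G\subseteq T}2^{-|F(T)\setminus G|}
=\sum_T2^{M-\flip(T)}\left(1+\frac12\right)^{\flip(T)}
=2^{M}\sum_T\left(\frac34\right)^{\flip(T)},
\]
since each edge of $T$ is independently kept or omitted, and omitting a flippable edge costs a factor of $1/2$. Substituting the two bounds of Lemma~\ref{le:flip} gives the two terms of the minimum.
\end{proof}

With $\tri{S}<30^N$ \cite{SS11}, this gives the bound $\pgr{S}<207.85^N$ of \cite{HSSTW}.

\medskip\noindent{\bf Remarks.}
(1) Lemma~\ref{le:comp} applies even when the flips interfere. Let $S$ consist of the corners of a square $abcd$ and an interior point $p$ near the midpoint of $ad$, and let $G$ consist of the hull edges, $pa$, and $pd$. Then $G$ omits two flippable edges of the triangulation $G\cup\{pb,pc\}$, yet its support is only $3$. The sum in the lemma is $\frac14+\frac12+\frac12$.

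(2) If we multiply Lemma~\ref{le:comp} by $x^{|G|}$ before summing, for any $x>0$, the same computation gives
\begin{equation}\label{eq:x}
\sum_Gx^{|G|}\le(1+x)^M\sum_T\left(\frac{1/2+x}{1+x}\right)^{\flip(T)}
\le4\left((1+x)^{5/2}(1/2+x)^{1/2}\right)^N\tri{S}.
\end{equation}
The last step uses $M\le3N-6$ and $\flip(T)\ge N/2-2$.

\subsection{Spanning trees and forests}

\paragraph{Spanning trees.}
Let $\str{S}$ be the number of crossing-free spanning trees on $S$. Like \cite{HSSTW}, we use the theorem of Buchin and Schulz \cite{BS10} that a planar graph on $N$ vertices has $O(5.2852^N)$ spanning trees. We also use two classical facts \cite[Chapters 2 and 4]{LP16}. Give the edges of a connected graph positive weights, viewed as conductances, and pick a spanning tree with probability proportional to the product of its weights. Then an edge of weight $1$ lies in the tree with probability equal to the effective resistance between its endpoints (Kirchhoff). Moreover, lowering weights or deleting edges cannot decrease an effective resistance (Rayleigh). The idea of encoding factors of $2$ as edge weights is taken from \cite{SSW13}, where it is applied to perfect matchings.

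\begin{theorem}\label{th:st}
For every set $S$ of $N$ points, $\str{S}=O(4.5772^N)\cdot\tri{S}$.
\end{theorem}

\begin{proof}
Fix $T$, and write $F(T)=\{e_1,\dots,e_k\}$. Give $e_1,\dots,e_i$ weight $2$ and all other edges of $T$ weight $1$, and let $Z_i$ be the total weight of the spanning trees of $T$. Then $Z_i=(1+p_i)Z_{i-1}$, where $p_i$ is the probability that the random tree contains $e_i$ under the weights that define $Z_{i-1}$. The two triangles on $e_i$ join its endpoints by internally disjoint paths of lengths $1$, $2$, and $2$. By the two facts above, $p_i\le(1+\frac12+\frac12)^{-1}=\frac12$. Hence, with $\tau$ ranging over the spanning trees of $T$,
\[
\sum_{\tau}2^{-|F(T)\setminus\tau|}=2^{-k}Z_k\le\left(\frac34\right)^kZ_0
=O\left(\Big(\tfrac{\sqrt3}{2}\cdot5.2852\Big)^N\right)=O(4.5772^N),
\]
by Lemma~\ref{le:flip} and \cite{BS10}. Now sum Lemma~\ref{le:comp} over all crossing-free spanning trees.
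\end{proof}

\paragraph{Forests.}
Let $\fr{S}$ be the number of crossing-free forests on $S$. Following \cite{BS10,HSSTW}, we count sparse forests as plane graphs, and dense forests as subgraphs of trees.

\begin{theorem}\label{th:f}
For every set $S$ of $N$ points, $\fr{S}=O(5.33^N)\cdot\tri{S}$.
\end{theorem}

\begin{proof}
Put $\alpha=0.035$. By \eqref{eq:x} with $x=0.42$, the number of plane graphs with at most $(1-\alpha)N$ edges is at most
\[
4\left(0.42^{-0.965}\cdot1.42^{5/2}\cdot0.92^{1/2}\right)^N\tri{S}<4\cdot5.33^N\tri{S}.
\]
Any other forest extends to a spanning tree of a triangulation that contains it, and is obtained from this tree by deleting at most $\alpha N$ edges. The number of such forests is therefore at most
\[
\str{S}\sum_{j\le\alpha N}\binom Nj\le\str{S}\left(\alpha^{-\alpha}(1-\alpha)^{\alpha-1}\right)^N<1.164^N\,\str{S}.
\]
Theorem~\ref{th:st} completes the proof, since $1.164\cdot4.5772<5.33$.
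\end{proof}

Using $\tri{S}<30^N$ once more, we obtain the following.

\begin{corollary}
$\str{S}=O(137.32^N)$ and $\fr{S}=O(159.9^N)$.
\end{corollary}

\subsection{Plane graphs with a prescribed number of edges}\label{ss:edges}

For $0\le c<3$, put $B(c)=\inf_{x>0}\,x^{-c}(1+x)^{5/2}(1/2+x)^{1/2}$.

\begin{theorem}\label{th:c}
A set $S$ of $N$ points has at most $4B(c)^N\tri{S}$ plane graphs with exactly $cN$ edges. The same bound holds for graphs with at most $cN$ edges if $c\le19/12$, and for graphs with at least $cN$ edges if $c\ge19/12$.
\end{theorem}

\begin{proof}
Dividing \eqref{eq:x} by $x^{cN}$ bounds the number of graphs with $|G|=cN$ for every $x>0$. It also bounds the number with $|G|\le cN$ when $x\le1$, and the number with $|G|\ge cN$ when $x\ge1$. The derivative of the function in the definition of $B(c)$ has the sign of $\varphi(x)-c$, where
\[
\varphi(x)=\frac{5x}{2+2x}+\frac{x}{1+2x}.
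\]
Since $\varphi$ is increasing and $\varphi(1)=19/12$, the infimum may be restricted to $x\le1$ if $c\le19/12$, and to $x\ge1$ if $c\ge19/12$.
\end{proof}

In the remaining ranges of $c$, the bound of \cite{HSSTW} is $(4\sqrt3)^N\tri{S}$ up to polynomial factors, and it follows from Theorem~\ref{th:main}.

\medskip\noindent{\bf Remark.}
Our $B(c)$ is the function of the same name in \cite{HSSTW}. Indeed, for $0<c<3$, let $x$ solve $\varphi(x)=c$, and put $t=1/(2+4x)$. Then
\[
c+t-\tfrac12=\frac{5x}{2+2x},\qquad 3-c-t=\frac{5}{2+2x},\qquad \tfrac12-t=2tx.
\]
Eliminating $x$ gives $t=\frac12\big(\sqrt{c^2+3c+49/4}-c-\frac52\big)$, and substituting gives their expression
\[
B(c)=\frac{5^{5/2}}{8\,(c+t-1/2)^{c+t-1/2}\,(3-c-t)^{3-c-t}\,(2t)^t\,(1/2-t)^{1/2-t}} .
\]

\section{Conclusion}

The ratio bound of Hoffmann et al.\ rests on two facts: a triangulation has many flippable edges, and the edge created by a flip crosses only the edge that it replaces. A random order combines them, with no need to perform any flips simultaneously.

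Our proof replaces $\flip(T)$ by its worst-case value only in its last line. What the first inequality of Theorem~\ref{th:main} involves is the mean of $(3/4)^{\flip(T)}$ over all triangulations of $S$. The base $4\sqrt3$ would therefore improve if one could show, for some fixed $\varepsilon>0$ and all $S$, that only an exponentially small fraction of the triangulations have fewer than $(1/2+\varepsilon)N$ flippable edges. We leave this open.

\end{document}
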